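\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Geodesic integrals and autonomous diffeomorphisms]
{Geodesic integrals and the $L^p$-geometry of autonomous Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamiltonian diffeomorphisms, quasimorphisms, $L^p$-metrics, closed geodesics}

\begin{abstract}
We give a short, self-contained proof of a theorem of Brandenbursky and Shelukhin: on the group of Hamiltonian diffeomorphisms of a closed surface of genus $g\neq1$ there are infinitely many linearly independent homogeneous quasimorphisms which are $L^p$-Lipschitz and vanish on autonomous diffeomorphisms. One construction serves for all these genera and all $p\geq1$.
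\end{abstract}

\maketitle

\section{Introduction and main results}

Every Hamiltonian diffeomorphism of a closed surface is a product of autonomous ones, but it need not be close to any of them. Answering a variant of a question of Polterovich, Brandenbursky and Shelukhin \cite{BS} found Hamiltonian diffeomorphisms arbitrarily far, in the $L^p$-metric, from the set $\A$ of autonomous diffeomorphisms. They treated genus $g\geq2$ with $p\geq1$, and the sphere with $p>2$. Their main theorem provides an infinite-dimensional space of $L^p$-Lipschitz homogeneous quasimorphisms vanishing on $\A$. The purpose of this paper is to prove that theorem directly.

The proof in \cite{BS} starts from the Bestvina--Fujiwara quasimorphisms on mapping class groups \cite{BF} and averages them by the constructions of Gambaudo--Ghys \cite{GG} and Polterovich \cite{Pol}. It then applies the injectivity theorems of \cite{Ish,Pol}, the Lipschitz estimates of \cite{BrLp,BS13}, and an approximation by Morse Hamiltonians.

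Several of these steps have since been improved. The Lipschitz estimate holds for $p=1$ on the sphere \cite{BS17} and on all surfaces \cite{BMS}, and Marcinkowski \cite{Mar} found a short argument for the underlying bound on lengths of trajectories. Brandenbursky and Marcinkowski \cite{BM} deduced the vanishing property from an entropy estimate. The work closest to ours is Brandenbursky's recent paper \cite{Br26}. It characterizes the Gambaudo--Ghys quasimorphisms that vanish on $\A$ by their values on point pushes along simple curves. For $g\geq2$ it also gives examples built from Barge--Ghys quasimorphisms \cite{BG} and a disc missed by all simple closed geodesics, which exists by the Birman--Series theorem \cite{BiS}. The general Lipschitz theorem \cite{BMS} applies to these examples.

We use none of these theorems, and we need no braid groups or mapping class groups. An isotopy of the surface gives a family of paths in a single hyperbolic surface $Y$. For $g\geq2$ these are the trajectories of points. For the sphere they are traced by the cross-ratio of four points. We straighten each path to a geodesic, integrate along it a function on the unit tangent bundle $T^1Y$, and average. The Lipschitz property then follows from the Schwarz--Pick lemma. Vanishing on $\A$ follows from Sard's theorem, provided the function is zero along simple closed geodesics. Linear independence is checked on words in two twists.

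What is new is this proof, not the statement, and its ingredients have precedents. The averaging is that of \cite{GG,Pol}. Integrating odd functions on $T^1Y$ is a variant of \cite{BG} used by Hamenst\"adt \cite{Ham}. Calegari \cite{CalW} used self-crossings to obtain quasimorphisms vanishing on simple curves. Cross-ratios appear in \cite{BS13,BS17}, and integrability of the inverse distance is the key estimate in \cite{Mar}. Commuting loops along level curves are used in \cite{BK,BS,Br26}. Concentrating a twist in a thin collar follows Ishida \cite{Ish}; see also \cite{BM}.

\subsection{Preliminaries}

\subsubsection{Autonomous Hamiltonian diffeomorphisms}
Let $\Sigma$ be a closed connected oriented surface of genus $g$, with an area form $\omega$ of total area one. Put $\D=\Diff_0(\Sigma,\omega)$ and $\G=\Ham(\Sigma,\omega)$. The subset $\A\subset\G$ consists of the time-one maps of time-independent smooth Hamiltonians. Recall that $\G$ contains all commutators of elements of $\D$, and that $\G=\D$ when $g=0$ \cite{Ban}.

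\subsubsection{The $L^p$-metric}
Fix a Riemannian metric on $\Sigma$. An isotopy $\{f_t\}$ in $\D$ generated by vector fields $V_t$ has length
\[
l_p(\{f_t\})=\int_0^1\|V_t\|_{L^p(\Sigma,\omega)}\,dt .
\]
For $f\in\G$, let $\|f\|_p$ be the infimum of the lengths of Hamiltonian isotopies from the identity to $f$, and put $\B d_p(f,h)=\|fh^{-1}\|_p$. H\"older's inequality gives $\|f\|_1\leq\|f\|_p$.

Changing the Riemannian metric changes lengths by a bounded factor. For $g\geq2$ we take a hyperbolic metric. For $g=0$ we use Moser's theorem to identify $\Sigma$ with $\B C\cup\{\infty\}$, with the unit round metric and its normalized area form.

\subsubsection{Quasimorphisms}
A real function $\Phi$ on a group is a \emph{quasimorphism} of defect at most $D$ if $|\Phi(fh)-\Phi(f)-\Phi(h)|\leq D$ for all $f,h$. Its \emph{homogenization} $\oPhi(f)=\lim_k\Phi(f^k)/k$ is a quasimorphism with $|\oPhi-\Phi|\leq D$. It is homogeneous, that is $\oPhi(f^k)=k\oPhi(f)$ for $k\in\B Z$, and it is additive on commuting elements \cite[Section 2.2]{Cal}.

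\subsubsection{Closed geodesics}\label{S:geodesics}
We use the following classical facts \cite{Bus,FM}. Let $Y$ be a complete hyperbolic surface of finite area. A closed curve which is contractible or can be homotoped into a cusp is freely homotopic to arbitrarily short curves. Any other closed curve is freely homotopic to a unique closed geodesic, which is simple if the curve is simple.

By a \emph{pair of pants} $P\subset Y$ we mean a component of the complement of a geodesic pants decomposition; this is $Y$ itself for the thrice-punctured sphere. A loop in $P$ is \emph{peripheral} if it can be homotoped within $P$ into an end. All simple loops in $P$ are peripheral. A non-peripheral loop is homotopic within $P$ to a closed geodesic, which is therefore not simple. This geodesic is \emph{primitive} (traversed only once) if the loop is not a proper power in $\pi_1(P)$.

\subsection{Main results}

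\begin{thm*}\label{T:main}
Let $g\neq1$. There is an infinite-dimensional space of homogeneous quasimorphisms $\oPhi\colon\G\to\B R$, each of which vanishes on $\A$ and satisfies
\[
|\oPhi(f)|\leq C_{\oPhi}\,\|f\|_p\qquad\text{for all } f\in\G \text{ and all } p\geq1 .
\]
\end{thm*}

This contains \cite[Theorem 1]{BS}, and the geometric consequence follows as it does there. Write $\A^k$ for the set of products of $k$ elements of $\A$.

\begin{cor}
For $g\neq1$ and $p,k\geq1$, the function $\B d_p(\,\cdot\,,\A^k)$ is unbounded on $\G$.
\end{cor}

\begin{proof}
Take $\oPhi$ as in the theorem, of defect $D$, and $f$ with $\oPhi(f)\neq0$. For all $h\in\A^k$ and $m\geq1$ we have $C_{\oPhi}\,\B d_p(f^m,h)\geq|\oPhi(f^mh^{-1})|\geq m|\oPhi(f)|-kD$.
\end{proof}

\section{Proof of the main result}

\subsection{Quasimorphism constructions}

We first define a space $X\subset\Sigma^n$, a hyperbolic surface $Y$ and a map $q\colon X\to Y$.
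\begin{itemize}
\item If $g\geq2$, then $n=1$, $X=Y=\Sigma$, and $q$ is the identity.
\item If $g=0$, then $n=4$, $X$ is the space of quadruples of distinct points, $Y=\B C\setminus\{0,1\}$ with its complete hyperbolic metric, and
\[
q(x)=\frac{(x_4-x_1)(x_2-x_3)}{(x_4-x_3)(x_2-x_1)},\qquad\text{so that}\quad q(0,1,\infty,z)=z .
\]
\end{itemize}
The group $\D$ acts diagonally on $X$ and preserves the product probability measure $\mu$. The cross-ratio is a M\"obius transformation in each variable, so in both cases:
\begin{itemize}
\item[($*$)] when the other coordinates are fixed, $x_i\mapsto q(x)$ is a conformal isomorphism of $\Sigma\setminus\{x_j:j\neq i\}$ onto $Y$.
\end{itemize}

\subsubsection{Integrals along geodesics}
Let $W$ be the vector space of smooth compactly supported functions $u\colon T^1Y\to\B R$ which are odd, meaning $u(-v)=-u(v)$, and which vanish on every vector tangent to a simple closed geodesic.

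Fix $u\in W$. For a path $c$ in $Y$, let $\bar c$ be the unit speed geodesic homotopic to $c$ with fixed endpoints, and put
\[
J(c)=\int u(\bar c\,'(t))\,dt .
\]
Then $J(c^{-1})=-J(c)$ and $|J(c)|\leq\|u\|_\infty\len(c)$.

\begin{lem}\label{L:defect}
There is a constant $D$ such that $|J(c_1c_2)-J(c_1)-J(c_2)|\leq D$ for every concatenation $c_1c_2$ of paths.
\end{lem}

\begin{proof}
Let $L=\sup|du|$, measured in the Sasaki metric. After lifting to the hyperbolic plane, we must bound the integral of $u$ around a geodesic triangle. For a degenerate triangle it is zero, since $u$ is odd.

Otherwise, the points of contact of the inscribed circle cut the sides into three pairs of segments. The segments $\gamma_1,\gamma_2$ of one pair issue from a common vertex at an angle $\theta$ and have the same length $\tau$. If $\rho$ is the inradius, the right triangle formula gives $\tan(\theta/2)\sinh\tau=\tanh\rho$. Hence $\theta\sinh\tau\leq2$.

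Rotation about the vertex carries $\gamma_1'(t)$ to $\gamma_2'(t)$ along a path of Sasaki length at most $\theta(\sinh t+\cosh t)=\theta e^t$. The boundary of the triangle runs through one of the two segments backwards, so the pair contributes at most
\[
\int_0^\tau|u(\gamma_1'(t))-u(\gamma_2'(t))|\,dt\leq L\theta(e^\tau-1)\leq2L\theta\sinh\tau\leq4L .
\]
Thus we may take $D=12L$.
\end{proof}

So $J$ is a quasimorphism on each group $\pi_1(Y,y)$. Let $\phi_u(c)=\lim_kJ(c^k)/k$ be its homogenization. Since $|J(ec^ke^{-1})-J(c^k)|\leq2D$ for any path $e$ ending at $y$, the number $\phi_u(c)$ depends only on the free homotopy class of $c$. On a closed geodesic it equals the integral of $u$, and always $|\phi_u(c)|\leq\|u\|_\infty\len(c)$. By Section~\ref{S:geodesics} and the definition of $W$,
\begin{equation}\label{E:simple}
\phi_u(c)=0\quad\text{if $c$ is a simple loop or lies in a cusp.}
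\end{equation}

\begin{lem}\label{L:independent}
Let $\gamma_1,\dots,\gamma_N$ be primitive non-simple closed geodesics in $Y$ with distinct images. Then the functionals $u\mapsto\phi_u(\gamma_i)$ on $W$ are linearly independent.
\end{lem}

\begin{proof}
Fix $i$, and let $v$ be a velocity vector of $\gamma_i$. The geodesic starting at $v$ crosses itself transversally, and so does the geodesic starting at any nearby vector. Hence some neighbourhood $O$ of $v$ contains no vector tangent to a simple closed geodesic.

The velocity vectors of $\gamma_i^{-1}$ and of the $\gamma_j^{\pm1}$, $j\neq i$, form a compact set not containing $v$. Shrink $O$ so that it misses this set. Take a bump function $\chi\geq0$ supported in $O$ with $\chi(v)>0$, and put $u(\xi)=\chi(\xi)-\chi(-\xi)$. Then $u\in W$, $\phi_u(\gamma_i)>0$, and $\phi_u(\gamma_j)=0$ for $j\neq i$.
\end{proof}

\subsubsection{Averaging}
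For $f\in\D$ choose an isotopy $\{f_t\}$ in $\D$ from the identity to $f$. For $x\in X$ let $c_{f,x}$ be the path $t\mapsto q(f_tx)$.

Its homotopy class with fixed endpoints does not depend on the isotopy. Indeed, let $\{h_t\}$ be a loop in $\D$ based at the identity, and let $\lambda$ be a loop in $X$ based at $x$. The torus $(s,t)\mapsto q(h_t\lambda(s))$ shows that the loop $q(h_tx)$ commutes with $q\circ\lambda$. By ($*$), the loops $q\circ\lambda$ represent all elements of $\pi_1(Y,q(x))$, and this group has trivial centre. So the loop $q(h_tx)$ is contractible.

We may therefore define a continuous function $I_f$ on $X$ and its average:
\[
I_f(x)=J(c_{f,x}),\qquad \Phi_u(f)=\int_XI_f\,d\mu .
\]
The integral converges by Proposition~\ref{P:lipschitz} below. The path $c_{fh,x}$ is homotopic to $c_{h,x}$ followed by $c_{f,hx}$, so Lemma~\ref{L:defect} gives $|I_{fh}-I_h-I_f\circ h|\leq D$. Integrating, we see that $\Phi_u$ is a quasimorphism on $\D$. Its homogenization $\oPhi_u$ depends linearly on $u\in W$.

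\subsection{The Lipschitz property}

\begin{prop}\label{P:lipschitz}
Let $1\leq r<2$. There is a constant $C=C(u,r)$ such that, for every isotopy $\{f_t\}$ in $\D$ from the identity to $f$ and every $k\geq1$,
\begin{equation}\label{E:Lr}
\|I_{f^k}/k\|_{L^r(X)}\leq C\,l_r(\{f_t\}).
\end{equation}
In particular, $|\oPhi_u(f)|\leq C(u,1)\|f\|_p$ for all $f\in\G$ and $p\geq1$.
\end{prop}

\begin{proof}
A vector field $V$ on $\Sigma$ defines a diagonal vector field on $X$. Let $|dq(V)|$ be the function on $X$ which gives the hyperbolic length of its image under $dq$. We claim that
\begin{equation}\label{E:dq}
\big\||dq(V)|\big\|_{L^r(X)}\leq C'\|V\|_{L^r(\Sigma)} .
\end{equation}
For $g\geq2$ there is nothing to prove. For $g=0$, the map in ($*$) is holomorphic on the round disc about $x_i$ of radius $\delta=\min_{j\neq i}d(x_i,x_j)$. By the Schwarz--Pick lemma, its derivative at $x_i$ has norm at most $\cot(\delta/2)\leq2/\delta$. Therefore
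\[
|dq(V)|(x)\leq\sum_{i\neq j}\frac{2\,|V(x_i)|}{d(x_i,x_j)} .
\]
Since $r<2$, the integral of $d(x_i,x_j)^{-r}$ over $x_j\in\Sigma$ is a finite constant. This gives \eqref{E:dq}.

Now $|I_f(x)|\leq\|u\|_\infty\int_0^1|dq(V_t)|(f_tx)\,dt$. Minkowski's inequality, the invariance of $\mu$ and \eqref{E:dq} yield \eqref{E:Lr} for $k=1$. For general $k$, apply this to the isotopy repeated $k$ times. The last assertion follows by taking $r=1$ and letting $k\to\infty$.
\end{proof}

The case $r=3/2$ allows us to compute $\oPhi_u$ from pointwise limits.

\begin{cor}\label{C:local}
Suppose that $I_{f^k}/k\to\psi$ almost everywhere on a measurable set $E\subset X$. Then
\[
\Big|\oPhi_u(f)-\int_E\psi\,d\mu\Big|\leq C(u,3/2)\;l_{3/2}(\{f_t\})\;\mu(X\setminus E)^{1/3}.
\]
\end{cor}

\begin{proof}
The functions $I_{f^k}/k$ are bounded in $L^{3/2}$, hence uniformly integrable. Use Vitali's convergence theorem on $E$ and H\"older's inequality on $X\setminus E$.
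\end{proof}

\subsection{Vanishing on autonomous diffeomorphisms}

\begin{prop}\label{P:vanishing}
We have $\oPhi_u(h)=0$ for all $u\in W$ and $h\in\A$.
\end{prop}

\begin{proof}
Let $h$ be generated by $H\colon\Sigma\to\B R$. By Sard's theorem the critical values of $H$ form a null set. Its preimage in $\{dH\neq0\}$ is also null, because $H$ is a submersion there. So almost every point of $\Sigma$ is either critical or lies on a regular level, and its orbit under the flow is a point or an embedded circle.

Such orbits have zero area. Hence, for almost every $x\in X$, the orbits $O_1,\dots,O_n$ of $x_1,\dots,x_n$ are pairwise disjoint points or circles. Then $T=O_1\times\dots\times O_n$ is a torus in $X$, possibly a point, which contains the whole trajectory of $x$.

The group $\pi_1(T,x)$ is abelian. It is generated by loops in which one coordinate goes once around its orbit while the others stay fixed. By ($*$), the map $q$ sends these generators to simple loops. By \eqref{E:simple} and additivity, $\phi_u$ vanishes on $q_*\pi_1(T,x)$, and so $|J|\leq D$ on this subgroup.

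Since $T$ is compact, each of its points can be joined to $x$ by a path in $T$ whose image in $Y$ has length at most a constant $R_x$. Closing up the trajectory from $x$ to $h^kx$ by such a path, we get
\[
|I_{h^k}(x)|\leq2D+\|u\|_\infty R_x\qquad\text{for all }k.
\]
Thus $I_{h^k}/k\to0$ almost everywhere, and Corollary~\ref{C:local} with $E=X$ gives $\oPhi_u(h)=0$.
\end{proof}

\subsection{Words in two twists}\label{S:twists}

Let $W_0=\{u\in W:\oPhi_u|_{\G}=0\}$. By Propositions~\ref{P:lipschitz} and~\ref{P:vanishing}, Theorem~\ref{T:main} will follow if $W/W_0$ is infinite-dimensional. So it suffices to find \emph{infinitely many linearly independent functionals on $W$ that vanish on $W_0$}. They will come from the following construction.

Let $A,B\subset\Sigma$ be closed discs or annuli with transverse boundaries. Suppose they carry smooth area-preserving flows $\alpha_t$ and $\beta_t$, respectively, with $\alpha_1$ and $\beta_1$ equal to the identity. Extend each flow by the identity to a discontinuous flow on $\Sigma$.

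Let $X^\circ\subset X$ be the set of configurations with no coordinate on $\partial A\cup\partial B$. For $x\in X^\circ$, the paths
\[
a_x(t)=q(\alpha_tx),\qquad b_x(t)=q(\beta_tx),\qquad 0\leq t\leq1,
\]
are loops based at $q(x)$, and they depend continuously on $x$. Hence, for any word $w$ in two letters, the function
\[
\psi(x)=\phi_u\big(w(a_x,b_x)\big)
\]
is constant on each of the finitely many components of $X^\circ$.

We now smooth the flows. Choose an $\alpha$-invariant collar of $\partial A$ in $A$ of area at most $\e$. Multiply the generator of $\alpha_t$ by an $\alpha$-invariant smooth function $A\to[0,1]$ which is $0$ near $\partial A$ and $1$ off the collar. This gives a smooth area-preserving flow $\alpha^\e_t$ on $\Sigma$. Define $\beta^\e_t$ in the same way. Let $f_\e\in\D$ be the endpoint of the isotopy which runs these two flows, for times $\pm1$, in the order spelled by $w$.

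The speeds of the flows, and so the $l_{3/2}$-length of this isotopy, are bounded independently of $\e$. Let $E_\e$ be the set of configurations with no coordinate in either collar. For $x\in E_\e$ we have $f_\e x=x$ and $c_{f_\e,x}=w(a_x,b_x)$, so $I_{f_\e^k}(x)/k\to\psi(x)$. Since $\mu(X\setminus E_\e)\to0$, Corollary~\ref{C:local} gives
\begin{equation}\label{E:limit}
\lim_{\e\to0}\oPhi_u(f_\e)=\int_{X^\circ}\psi\,d\mu .
\end{equation}
In particular, if all the $f_\e$ are Hamiltonian, then the right-hand side vanishes for $u\in W_0$.

\subsection{Proof of Theorem \ref{T:main}: the hyperbolic case}

Let $g\geq2$. Take a pair of pants $P\subset\Sigma$ and identify it diffeomorphically with $\B C\setminus\{0,1\}$. Put
\[
A=\{\tfrac14\leq|\zeta|\leq\tfrac23\},\qquad B=\{\tfrac14\leq|\zeta-1|\leq\tfrac23\}.
\]
Let $\alpha_t$ and $\beta_t$ be the Hamiltonian flows of $|\zeta|$ on $A$ and of $|\zeta-1|$ on $B$, rescaled on each level circle to have period one. The intersection $A\cap B$ is a lens containing $z=\frac12$. The loops $a=a_z$ and $b=b_z$ freely generate $\pi_1(P,z)$.

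For $m\geq1$ take the word $w=a^mba^{-m}b^{-1}$. Then $f_\e$ is a commutator in $\D$, so it is Hamiltonian. If $x\notin A\cap B$, one of the loops $a_x,b_x$ is constant, and $\psi(x)=0$. On the interior of the lens, $\psi=\psi(z)$. So \eqref{E:limit} shows that
\[
\phi_u(a^mba^{-m}b^{-1})=0\qquad\text{for all }u\in W_0,\ m\geq1 .
\]

These words are cyclically reduced, have different lengths, and are not proper powers. They are non-trivial but null-homologous in $P$, so they are not peripheral. By Section~\ref{S:geodesics} they represent primitive non-simple closed geodesics with distinct images. By Lemma~\ref{L:independent} the functionals $u\mapsto\phi_u(a^mba^{-m}b^{-1})$ are linearly independent, as required.\qed

\subsection{Proof of Theorem \ref{T:main}: the spherical case}

Let $g=0$, so that every $f_\e$ is Hamiltonian. The points $0$ and $1$ are at distance $\pi/2$; let $z$ be their midpoint. Let $A$ and $B$ be the round caps of radius $\pi/3$ centred at $0$ and $1$. Let $\alpha_t$ and $\beta_t$ rotate them rigidly by the angle $2\pi t$, in the positive direction.

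The two boundary circles cut the sphere into four regions, each containing one coordinate of $x^0=(0,1,\infty,z)$. Both flows fix $0$, $1$ and $\infty$. Hence $a=a_{x^0}$ and $b=b_{x^0}$ are the positively oriented circles through $z$ around $0$ and around $1$.

\subsubsection{Computing the integral}
Suppose that two coordinates $x_i,x_j$ of $x\in X^\circ$ lie in the same region. We claim that $\psi(x)=0$. Move $x_j$ towards $x_i$ within this region, avoiding the other two points; this does not change $\psi(x)$. The cross-ratio extends continuously to quadruples whose only coincidence is $x_i=x_j$, and on all of them it takes the same value, one of $0,1,\infty$. The maps $\alpha_t$ and $\beta_t$ are bijections, so they preserve this set of quadruples. Therefore the loops $a_x$ and $b_x$ converge uniformly to one and the same puncture. Eventually $w(a_x,b_x)$ lies in a cusp, and \eqref{E:simple} proves the claim.

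The remaining configurations have one point in each region. They form $24$ components of equal measure $\kappa>0$, obtained from the component of $x^0$ by permuting coordinates. Let $S$ be the group of the six M\"obius transformations which permute $0,1,\infty$; these are isometries of $Y$. A permutation of the coordinates replaces $q$ by $\sigma\circ q$ for some $\sigma\in S$, and each $\sigma$ arises from four permutations. So the integral in \eqref{E:limit} equals $4\kappa\sum_{\sigma\in S}\phi_u(\sigma\circ w(a,b))$. Taking $w=a^mb$, we conclude that the functionals
\[
\Lambda_m(u)=\sum_{\sigma\in S}\phi_u\big(\sigma\circ(a^mb)\big),\qquad m\geq3,
\]
vanish on $W_0$.

\subsubsection{End of the proof}
Positive loops around $0,1,\infty$ identify $H_1(Y;\B Z)$ with $\B Z^3/\B Z(1,1,1)$, and $S$ acts by permuting the three entries. The loop $a^mb$ has class $(m,1,0)$. This class is indivisible, and its entries are distinct, whereas the class of a peripheral loop has two equal entries. So each $\sigma\circ(a^mb)$ represents a primitive non-simple closed geodesic.

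The gaps between the entries of a class, listed from the lowest entry to the highest, are well defined and $S$-invariant. They are $(1,m-1)$ for $a^mb$ and $(m-1,1)$ for its inverse. For $m\geq3$ they therefore determine both $m$ and the orientation, and the order of the entries then determines $\sigma$. Thus the geodesics representing $\sigma\circ(a^mb)$, for $m\geq3$ and $\sigma\in S$, have distinct images. By Lemma~\ref{L:independent} the functionals $\Lambda_m$ are linearly independent. This completes the proof of Theorem~\ref{T:main}.\qed

\begin{thebibliography}{99}

\bibitem{Ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem{BG} J. Barge and \'E. Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math. \textbf{92} (1988), 509--526.

\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

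\bibitem{BiS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem{BrLp} M. Brandenbursky, \emph{Quasi-morphisms and $L^p$-metrics on groups of volume-preserving diffeomorphisms}, arXiv:1110.3353.

\bibitem{Br26} M. Brandenbursky, \emph{A characterization of entropy-Lipschitz Gambaudo--Ghys quasimorphisms}, arXiv:2612.33409.

\bibitem{BK} M. Brandenbursky and J. K\k{e}dra, \emph{On the autonomous metric on the group of area-preserving diffeomorphisms of the 2-disc}, arXiv:1207.0624.

\bibitem{BM} M. Brandenbursky and M. Marcinkowski, \emph{Entropy and quasimorphisms}, arXiv:1707.06020.

\bibitem{BMS} M. Brandenbursky, M. Marcinkowski and E. Shelukhin, \emph{The Schwarz--Milnor lemma for braids and area-preserving diffeomorphisms}, arXiv:2105.04658.

\bibitem{BS13} M. Brandenbursky and E. Shelukhin, \emph{On the large-scale geometry of the $L^p$-metric on the symplectomorphism group of the two-sphere}, arXiv:1304.7037.

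\bibitem{BS} M. Brandenbursky and E. Shelukhin, \emph{On the $L^p$-geometry of autonomous Hamiltonian diffeomorphisms of surfaces}, arXiv:1405.7931.

\bibitem{BS17} M. Brandenbursky and E. Shelukhin, \emph{The $L^p$-diameter of the group of area-preserving diffeomorphisms of $S^2$}, arXiv:1604.06953.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{CalW} D. Calegari, \emph{Word length in surface groups with characteristic generating sets}, arXiv:0704.3825.

\bibitem{Cal} D. Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem{Ham} U. Hamenst\"adt, \emph{Bounded cohomology and isometry groups of hyperbolic spaces}, arXiv:math/0507097.

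\bibitem{Ish} T. Ishida, \emph{Quasi-morphisms on the group of area-preserving diffeomorphisms of the 2-disk via braid groups}, Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 43--51.

\bibitem{Mar} M. Marcinkowski, \emph{A short proof that the $L^p$-diameter of $\Diff_0(S,\mathrm{area})$ is infinite}, arXiv:2010.03000.

\bibitem{Pol} L. Polterovich, \emph{Floer homology, dynamics and groups}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 417--438.

\end{thebibliography}

\end{document}
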